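\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\RE}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Unipotent roots and cusps of arithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of McReynolds' classification of the cusp
cross-sections of arithmetic real, complex and quaternionic hyperbolic
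orbifolds. The binomial series for a root of a unipotent matrix takes the
place of subgroup separability, and the lattice it produces is already torsion
free. The proof also shows that the quaternionic case of the criterion is
always satisfied, contrary to a statement in the literature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Which manifolds occur at the ends of a finite volume hyperbolic manifold?
Farrell and Zdravkovska \cite{FZ} conjectured that any flat manifold is the
cross-section of the only cusp of some real hyperbolic manifold. Long and Reid
disproved this \cite{LR00}, but showed that every flat manifold occurs once
orbifolds with several cusps are allowed \cite{LR02}.

Let $X$ be $\R$, $\C$ or $\Ha$, and let $n\ge1$. A cusp cross-section of an
$X$--hyperbolic $(n+1)$--manifold has the form $N/\Ga$, where $N$ is the
$X$--Heisenberg group and $\Ga$ is an almost Bieberbach group, or AB-group.
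McReynolds \cite[Theorem 5.4]{Mc04} determined which $\Ga$ come from
arithmetic orbifolds, and later passed from orbifolds to manifolds
\cite{Mc09}. We reprove both results. The terminology is explained in \S2, and
our $n$ is the $n-1$ of \cite[Theorem 5.4]{Mc04}.

\begin{thm}[Cusp classification theorem]\label{T:main}
For an AB-group $\Ga$ modelled on the $X$--Heisenberg group, the following are
equivalent.
\begin{itemize}
\item[\rm(i)] $\Ga$ is arithmetically admissible: it is isomorphic to a
maximal peripheral subgroup of an arithmetic lattice in $\Isom(\Hy_X^{n+1})$.
\item[\rm(ii)] $\Ga$ is isomorphic to a $D$--arithmetic subgroup of a unitary
affine group. Here $D=\Q$ if $X=\R$, $D$ is some imaginary quadratic field if
$X=\C$, and $D$ is some definite quaternion algebra over $\Q$ if $X=\Ha$.
\item[\rm(iii)] $\Ga$ is isomorphic to a maximal peripheral subgroup of a
torsion free arithmetic lattice in $\Isom(\Hy_X^{n+1})$.
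\end{itemize}
\end{thm}

The proof in \cite{Mc04} goes through a separability theorem for Borel
subgroups. That theorem draws on Chahal's congruence subgroup property for
solvable groups \cite{Cha}, Mal'cev's theorem that polycyclic groups are LERF,
and a lemma of Bergeron \cite{Ber}. The proof also uses the classification of
noncocompact arithmetic lattices in rank one. The step to manifolds in
\cite{Mc09} adds an analysis of Jordan decompositions in $p$--adic closures.
More recent work on cusp types \cite{MS,PS} builds on these two papers.

None of these tools is used here. We place $\Ga$ in a group $G(\Z)$ of integer
matrices and take the lattice
\[ \Pi=\Ga\cdot\{g\in G(\Z): g\equiv I \bmod q\} \]
for one explicit $q$. A unipotent matrix congruent to $I$ modulo $q$ has
integral roots of high order. This one fact shows both that the cusp group of
$\Pi$ is exactly $\Ga$ and that $\Pi$ is torsion free. For necessity, we find
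$D$ directly as an algebra of endomorphisms of a rational vector space.

That description of $D$ also tells us when the criterion can fail.

\begin{thm}\label{T:when}$\phantom{9}$
\begin{itemize}
\item[\rm(a)] If $X=\R$ or $\Ha$, every AB-group is arithmetically admissible.
\item[\rm(b)] If $X=\C$ and $n\ge2$, infinitely many pairwise nonisomorphic
AB-groups are not arithmetically admissible.
\end{itemize}
\end{thm}

The real case of (a) is the theorem of Long and Reid, and (b) is
\cite[Theorem 1.2(a)]{Mc04}. The quaternionic case of (a) contradicts
\cite[Theorem 1.2(b)]{Mc04}. In \S\ref{S:quat} we explain why the groups
proposed there do not exist.

After fixing notation in \S2, we extract roots in \S3 and prove
Theorems~\ref{T:main} and \ref{T:when}(a) in \S4. The examples are in \S5.
As a by-product, \S6 recovers the stabilizer subgroup separability theorem
\cite[Theorem 1.3]{Mc04}.

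\subsection{Acknowledgment of sources}

Taking roots of unitriangular matrices is a classical way to find congruence
subgroups; see \cite[Chapter 4]{Seg} and \cite[\S3.4]{AF}. Long and Reid
\cite{LR02} already separate translation subgroups by congruences. From them
and from \cite{Mc04} we also take the embedding of $\Ga$ in the isometry
group, the idea of solving its relations over $\Q$, and the rescaling that
clears denominators. A group of the same shape as $\Pi$, with a level found by
compactness, appears in \cite{Mc09}. McCoy and Sell \cite{MS} use rationality
of unipotent elements to prove necessity in the real case. The order five
obstruction in \S5 is McReynolds'. We have not found elsewhere the root
argument for torsion freeness in Proposition~\ref{P:cong}(b), the direct
construction of $D$ in Proposition~\ref{P:D}, or its quaternionic consequence.

\section{Preliminary material}

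This section contains only definitions and standard facts.

\subsection{Unitary affine groups}

Let $V$ be an $n$--dimensional right $X$--vector space with a positive
definite Hermitian form $h$, so that $h(xa,yb)=\bar a\,h(x,y)\,b$. The
\emph{$X$--Heisenberg group} is $N=V\times\Ima X$ with product
\[ (\xi,t)(\eta,s)=(\xi+\eta,\ t+s+2\Ima h(\xi,\eta)). \]
Its commutator subgroup is $Z=\{0\}\times\Ima X$, and the commutator of the
two elements above is $(0,4\Ima h(\xi,\eta))$.

Let $M$ be the group of \emph{semi-unitary} maps of $(V,h)$. These are the
$\R$--linear bijections $A$ such that, for some $\R$--algebra automorphism
$\sigma=\sigma_A$ of $X$,
\[ A(xa)=A(x)\sigma(a),\qquad h(Ax,Ay)=\sigma(h(x,y)). \]
Thus $M$ is $\mathrm O(n)$, $\mathrm U(n)\rtimes\Z/2$ or
$\mathrm{Sp}(n)\rtimes\mathrm{SO}(3)$. Acting by
$(\xi,t)\mapsto(A\xi,\sigma t)$, it is a maximal compact subgroup of $\Aut(N)$
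(for $X=\Ha$ see \cite{Pan}). The \emph{unitary affine group} of $h$ is
$U=N\rtimes M$, with product
\begin{equation}\label{E:law}
(\xi,t,A)(\eta,s,B)=
\bigl(\xi+A\eta,\ t+\sigma_A s+2\Ima h(\xi,A\eta),\ AB\bigr).
\end{equation}

\subsection{AB-groups}

An \emph{AB-group} is a torsion free subgroup $\Ga$ of
$\Aff(N)=N\rtimes\Aut(N)$ such that $L=\Ga\cap N$ is a lattice in $N$ and has
finite index in $\Ga$. The \emph{holonomy group} $\theta=\Ga/L$ is a finite
subgroup of $\Aut(N)$, so after a conjugation we may assume that $\Ga<U$. By
the generalized Bieberbach theorem \cite{Dek}, any isomorphism of AB-groups is
a conjugation in $\Aff(N)$. In particular the abstract group $\Ga$ determines
$N/\Ga$ up to diffeomorphism.

The group $L$ is finitely generated and cocompact. It meets $Z$ in a lattice
and projects to a lattice in $V$ \cite[Chapter II]{Rag}. We write $Z_\Q$ and
$V_\Q$ for the $\Q$--spans of these two lattices. The holonomy group preserves
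$V_\Q$.

\subsection{Hyperbolic space and its cusps}

See \cite[II.10]{BH} for this geometry. Give $W=X\oplus V\oplus X$ the
Hermitian form
\[ H\bigl((a,x,b),(a',x',b')\bigr)=\bar ab'+\bar ba'+h(x,x') \]
of signature $(n+1,1)$. The negative lines form $\Hy_X^{n+1}$. The group $G$
of semi-unitary maps of $(W,H)$ maps onto $\Isom(\Hy_X^{n+1})$ with compact
kernel. We embed $U$ in $G$ by letting $(\xi,t,A)$ act as
\begin{equation}\label{E:act}
(a,x,b)\longmapsto
\Bigl(\sigma a-h(\xi,Ax)-\tfrac12\bigl(t+h(\xi,\xi)\bigr)\sigma b,\ \
Ax+\xi\,\sigma b,\ \ \sigma b\Bigr).
\end{equation}

Let $P<G$ be the stabilizer of the null line $v=X\oplus0\oplus0$. An element
of $P$ acts on $v$, $v^\perp/v$ and $W/v^\perp$ by Euclidean similarities with
ratios $\lambda$, $1$ and $\lambda^{-1}$, for some $\lambda>0$. It lies in $N$
exactly when all three actions are trivial.

The group $U$ maps isomorphically onto the group of isometries that preserve
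each horosphere at $v$. If a lattice $\La$ has a cusp at $v$, the stabilizer
$\triangle_v(\La)$ is called a \emph{maximal peripheral subgroup}. It lies in
$U$ and meets $N$ in a lattice of finite index, and the cusp cross-section is
$N/\triangle_v(\La)$.

\subsection{Rational structures and arithmetic lattices}

A \emph{$\Q$--form} of $X$ is a $\Q$--subalgebra $D$ with $D\otimes\R=X$.
These are exactly the algebras listed in Theorem~\ref{T:main}(ii). A
\emph{rational structure over $D$} is a $D$--subspace $V_D\subset V$ with
$V_D\otimes\R=V$ on which $h$ takes values in $D$. Equivalently, $h$ is given
in some basis by a matrix over $D$. Put $W_D=D\oplus V_D\oplus D$. The
elements of $U$ that preserve $W_D$ form the group
\[ U(\Q)=\{(\xi,t,A):\ \xi\in V_D,\ t\in\Ima D,\ AV_D=V_D\}. \]
A subgroup of $U(\Q)$ is \emph{$D$--arithmetic} if it is commensurable with
the stabilizer in $U$ of a $\Z$--lattice in $W_D$. Such a subgroup meets $N$
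in a lattice of finite index, so it is an AB-group if it is torsion free.

The group $G$ consists of the orthogonal maps of $\RE H$ that normalize the
algebra of scalar multiplications. It is therefore defined over $\Q$ with
respect to $W_D$. We need two foundational facts about arithmetic groups.
\begin{itemize}
\item[(A1)] The stabilizer in $G$ of a $\Z$--lattice in $W_D$ maps onto an
arithmetic lattice in $\Isom(\Hy_X^{n+1})$ (Borel and Harish-Chandra
\cite{BHC}).
\item[(A2)] If $\La$ is a noncocompact arithmetic lattice in a simple Lie
group with Lie algebra $\mathfrak g$, then a finite index subgroup of $\La$
preserves a $\Z$--lattice in some rational form $\mathfrak g_\Q$ of
$\mathfrak g$. This is the definition of arithmeticity, once Godement's
criterion has excluded compact factors \cite[\S5.3]{Mor}.
\end{itemize}

\section{Congruence subgroups and unipotent roots}

Write $K(q)$ for the kernel of $\GL_d(\Z)\to\GL_d(\Z/q)$. We start with
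Minkowski's lemma.

\begin{lemma}\label{L:mink}
If every eigenvalue of $g\in K(3)$ has modulus one, then $g$ is unipotent. In
particular $K(3)$ is torsion free.
\end{lemma}

\begin{proof}
The integer matrix $(g-I)/3$ has spectral radius at most $2/3$. Its powers
tend to zero, so they eventually vanish.
\end{proof}

\begin{lemma}\label{L:root}
Let $r\ge1$ and let $u\in K(3\,d!\,r)$ be unipotent. Then $K(3)$ contains
\[ u^{1/r}=\exp\bigl(\tfrac1r\log u\bigr)
   =\sum_{j=0}^{d-1}\binom{1/r}{j}(u-I)^j . \]
\end{lemma}

\begin{proof}
The denominator of $\binom{1/r}{j}$ divides $j!\,r^j$, while $(u-I)^j$ is
divisible by $(3\,d!\,r)^j$. So each term with $j\ge1$ is an integer matrix
divisible by $3$. The sum is unipotent and hence has determinant one.
\end{proof}

\begin{prop}\label{P:cong}
Let $N<\GL_d(\R)$ be any connected unipotent Lie group. Let $\Ga<\GL_d(\Z)$ be
a group such that $L=\Ga\cap N$ is a lattice in $N$ and has finite index in
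$\Ga$. Then there is a multiple $q$ of $3$ such that
\begin{itemize}
\item[\rm(a)] $N\cap K(q)\subset\Ga$;
\item[\rm(b)] if $\Ga$ is torsion free, so is $\Ga K(q)$.
\end{itemize}
\end{prop}

\begin{proof}
The discrete group $N_\Z=N\cap\GL_d(\Z)$ contains the lattice $L$, necessarily
with finite index. Put
\[ m=[N_\Z:L]!\cdot[\Ga:L]!\cdot|\GL_d(\Z/3)|,\qquad q=3\,d!\,m^2 . \]
The $m$th power of any element of $N_\Z$ or of $\Ga$ lies in $L$. By
Lemma~\ref{L:mink}, the $m$th power of any torsion element of $\GL_d(\Z)$ is
$I$.

Let $u\in N\cap K(q)$. The root $u^{1/m^2}$ lies on the one-parameter subgroup
of $N$ through $u$, and it lies in $K(3)$ by Lemma~\ref{L:root}. Taking its
$m$th power gives
\begin{equation}\label{E:root}
u^{1/m}\in L\cap K(3).
\end{equation}
Hence $u\in L$, which proves (a).

For (b), let $g\in\Ga K(q)$ have finite order, and choose $\gamma\in\Ga$ with
$\gamma\equiv g\bmod q$. Then $u=\gamma^m$ lies in $N$ and is congruent to
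$g^m=I$ modulo $q$. By \eqref{E:root}, $y=u^{1/m}$ lies in $\Ga\cap K(3)$. It
commutes with $\gamma$, being a polynomial in $\gamma^m$. So
$(\gamma y^{-1})^m=I$, and $\gamma=y$ because $\Ga$ is torsion free. Thus
$g\in K(3)$, and $g=I$.
\end{proof}

\section{The criterion for arithmetic admissibility}

\subsection{Constructing the lattice}

\begin{prop}\label{P:lattice}
Every AB-group $\Ga<U(\Q)$ is $D$--arithmetic, and is the maximal peripheral
subgroup at $v$ of a torsion free arithmetic lattice.
\end{prop}

\begin{proof}
The finite group $\theta$ acts on $D$ and on $V_D$, and preserves
$\Z$--lattices $E\subset D$ and $F\subset V_D$. Fix a finite symmetric
generating set of $\Ga$. Choose an integer $e\ge1$ that clears the
denominators of the off-diagonal blocks in \eqref{E:act} for these generators,
relative to $E\oplus F\oplus E$. Then $\Ga$ preserves
\[ \mathcal L=e^{-2}E\oplus e^{-1}F\oplus E. \]
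The stabilizer of $\mathcal L$ in $U$ is discrete and contains the cocompact
group $\Ga$. The index is therefore finite, and $\Ga$ is $D$--arithmetic.

Identify $\mathcal L$ with $\Z^d$, take $q$ from Proposition~\ref{P:cong}, and
set
\[ \Pi=\Ga\cdot(G\cap K(q)). \]
This group has finite index in $G\cap\GL_d(\Z)$, and it is torsion free by
Proposition~\ref{P:cong}(b). It thus meets the compact kernel of
$G\to\Isom(\Hy_X^{n+1})$ trivially. By (A1) it maps isomorphically onto an
arithmetic lattice.

It remains to see that $\Pi\cap P=\Ga$. Since $\Ga<P$, it is enough to show
that $P\cap K(q)\subset\Ga$. An element $g\in P\cap K(q)$ preserves the lattice
$e^{-2}E$ in $v$, so its ratio $\lambda$ is $1$. It therefore acts
orthogonally on $v$, $v^\perp/v$ and $W/v^\perp$. By Lemma~\ref{L:mink}, $g$
is unipotent, so these three orthogonal maps are trivial. Hence
$g\in N\cap K(q)$, and $g\in\Ga$ by Proposition~\ref{P:cong}(a).
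\end{proof}

\subsection{Finding the algebra}

Let $\Ga<U$ be an AB-group and suppose for this paragraph that $X\ne\R$. The
pairing $\RE(zt)$ on $\Ima X$ is nondegenerate, so
\[ Z_\Q^*=\{z\in\Ima X:\ \RE(zt)\in\Q\text{ for all }t\in Z_\Q\} \]
spans $\Ima X$. Taking commutators in $L$ shows that
$\Ima h(V_\Q,V_\Q)\subset Z_\Q$. Consequently, for each nonzero
$z\in Z_\Q^*$, the nondegenerate real bilinear form
\begin{equation}\label{E:bz}
b_z(x,y)=\RE\bigl(z\,h(x,y)\bigr)=\RE h(x,yz)
\end{equation}
takes rational values on $V_\Q$.

\begin{prop}\label{P:D}
There is a $\Q$--form $D$ of $X$ with $V_\Q D\subset V_\Q$ in each of the
following cases:
\begin{itemize}
\item[\rm(a)] $X=\R$ or $\Ha$;
\item[\rm(b)] $X=\C$ and $\Ga=\triangle_v(\La)$ for an arithmetic lattice
$\La$.
\end{itemize}
\end{prop}

\begin{proof}
Put $D=\{a\in X:V_\Q a\subset V_\Q\}$. This is a $\Q$--algebra acting
faithfully by rational matrices, so $D\otimes\R$ is a subalgebra of $X$. We
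must show that it is all of $X$. For $X=\R$ this is clear.

For $X=\Ha$, take a basis $z_1,z_2,z_3$ of $Z_\Q^*$. By \eqref{E:bz},
\[ b_{z_1}(x,\,y z_iz_1^{-1})=b_{z_i}(x,y)\in\Q\qquad(x,y\in V_\Q). \]
Since $b_{z_1}$ is rational and nondegenerate, $yz_iz_1^{-1}\in V_\Q$. So $D$
contains the three $\R$--independent elements $z_iz_1^{-1}$. A subalgebra of
$\Ha$ of dimension at least three is $\Ha$ itself.

For (b), take $\mathfrak g_\Q$ from (A2), and let
$\mathfrak n\subset\mathfrak g$ be the Lie algebra of $N$. For all $u$ in a
finite index subgroup of $L$, the unipotent matrix $\mathrm{Ad}(u)$ is
rational. So is $\mathrm{ad}(\log u)=\log\mathrm{Ad}(u)$, and since
$\mathrm{ad}$ is injective, $\log u\in\mathfrak g_\Q$. These logarithms span
$\mathfrak n$. It follows that $\mathfrak n$, $[\mathfrak n,\mathfrak n]$ and
the normalizer $\mathfrak p$ of $\mathfrak n$ are defined over $\Q$, and that
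the rational points of $\mathfrak n/[\mathfrak n,\mathfrak n]=V$ are $V_\Q$.

Now $\mathfrak p$ is the Lie algebra of the stabilizer of $v$, and its image
in $\mathrm{End}_\R(V)$ is $\R\oplus\mathfrak u(n)$, the infinitesimal
dilations and rotations. The centralizer of this image is $\C$. Hence
$\C\subset\mathrm{End}_\R(V)$ is defined over $\Q$, that is, $D$ spans $\C$.
\end{proof}

\subsection{Making the group rational}

\begin{prop}\label{P:rat}
Let $\Ga<U$ be an AB-group with $V_\Q D\subset V_\Q$ for a $\Q$--form $D$ of
$X$. Then $\Ga$ is isomorphic to an AB-group in the rational points of a
unitary affine group defined over $D$.
\end{prop}

\begin{proof}
We treat in turn the form $h$, the coordinate $\xi$ and the coordinate $t$.

\medskip
\textbf{The form.} If $X=\R$, replace $h$ by the $\theta$--average of a
positive definite form that is rational on $V_\Q$. Otherwise fix a nonzero
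$z\in Z_\Q^*$. For $x,y\in V_\Q$ and $a\in D$ we have
\[ \RE\bigl(z\,h(x,y)\,a\bigr)=b_z(x,ya)\in\Q. \]
The pairing $\RE(a'a)$ is rational and nondegenerate on $D$, so
$z\,h(x,y)\in D$. In particular $z\mu\in D$, where $\mu=h(x_0,x_0)>0$ for a
fixed nonzero $x_0\in V_\Q$. Therefore
\[ \mu^{-1}h(x,y)=(z\mu)^{-1}\,z\,h(x,y)\in D. \]
Conjugate $\Ga$ by the dilation $(\xi,t)\mapsto(\mu^{-1/2}\xi,\mu^{-1}t)$. In
all cases $h$ now takes values in $D$ on $V_\Q$, and we set $V_D=V_\Q$. The
commutators of $L$ lie in $\Ima D$ and span $Z$, so $Z_\Q=\Ima D$.

\medskip
\textbf{The coordinate $\xi$.} The affine action $x\mapsto Ax+\xi$ of $\Ga$
descends to the $\Q$--vector space $V/V_D$, where $L$ acts trivially. Orbits
are therefore finite, and the barycenter $c+V_D$ of one of them is fixed.
Conjugation by $(c,0)\in N$ replaces $\xi$ by $\xi+Ac-c$ and leaves $V_\Q$ and
$Z_\Q$ unchanged. So we may assume that $\xi\in V_D$ for all
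$(\xi,t,A)\in\Ga$.

\medskip
\textbf{The coordinate $t$.} Choose a $\Q$--linear projection $\R\to\Q$. It
induces a projection $\pi$ of $\Ima X=\Ima D\otimes\R$ onto $\Ima D$. For
$A\in\theta$, the map $\sigma_A$ preserves $D=h(V_D,V_D)$ and so commutes with
$\pi$. When both factors in \eqref{E:law} belong to $\Ga$, the term
$2\Ima h(\xi,A\eta)$ lies in $\Ima D$ and is fixed by $\pi$. Hence
\[ (\xi,t,A)\longmapsto(\xi,\pi t,A) \]
is a homomorphism $\Ga\to U(\Q)$. Its kernel lies in $L\cap Z$, where it is
the identity, so it is injective. The image of $L$ has the same intersection
with $Z$ and the same projection to $V$ as $L$, so it is a lattice in $N$.
Thus the image of $\Ga$ is an AB-group.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorems~\ref{T:main} and \ref{T:when}(a)]
Proposition~\ref{P:lattice} shows that (ii) implies (iii), and (iii) plainly
implies (i). Assume (i), so that we may take $\Ga=\triangle_v(\La)$ with $\La$
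arithmetic. Propositions~\ref{P:D} and \ref{P:rat} realize $\Ga$ as an
AB-group in some $U(\Q)$. There it is $D$--arithmetic by
Proposition~\ref{P:lattice}, which gives (ii).

For $X=\R$ or $\Ha$, Proposition~\ref{P:D} applies to every AB-group. So in
these cases the last argument gives (ii) without assuming (i).
\end{proof}

\section{Families of examples}

\subsection{The complex case}

\begin{proof}[Proof of Theorem~\ref{T:when}(b)]
Let $\zeta$ be a primitive fifth root of unity, and put
$F=\Z[\zeta]\oplus\Z^{2n-4}$. Give $F$ the nondegenerate integral alternating
form $b$ that is
$\mathrm{Tr}_{\Q(\zeta)/\Q}\bigl((\zeta-\zeta^{-1})\bar xy\bigr)$ on the first
summand and standard on the second. Let $A$ act by $\zeta$ on the first
summand and trivially on the second. Then $A$ preserves $b$.

All real symplectic forms of a given rank are equivalent. So for each integer
$r\ge1$ we may identify $N$ with $(F\otimes\R)\times\R$ under the product
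\[ (\xi,t)(\eta,s)=\bigl(\xi+\eta,\ t+s+25r\,b(\xi,\eta)\bigr). \]
Let $A$ act on $N$ by $(\xi,t)\mapsto(A\xi,t)$, and set
\[ \Ga_r=\{(\xi,t,A^t):\ \xi\in F,\ t\in\Z\}<\Aff(N). \]
This group contains the lattice $L=F\times5\Z$ with index five. If $5\nmid t$,
the fifth power of $(\xi,t,A^t)$ lies in $L$ and has second coordinate
congruent to $5t\not\equiv0$ modulo $25$. So $\Ga_r$ is torsion free. The
index of $[L,L]$ in the center of $L$ is proportional to $r$, so the AB-groups
$\Ga_r$ are pairwise nonisomorphic.

Suppose that $\Ga_r$ is admissible. By Theorem~\ref{T:main} and the
generalized Bieberbach theorem, it is conjugate into $U(\Q)$ for some
imaginary quadratic field $D$. The holonomy generator $A$ has odd order, so it
acts $D$--linearly on $V_D$. Let $\Phi_5$ be the fifth cyclotomic polynomial.
The kernel of $\Phi_5(A)$ has dimension four over $\Q$, and so dimension two
over $D$. But $\Phi_5$ is irreducible over $D$, since the only quadratic
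subfield of $\Q(\zeta)$ is real. The dimension over $D$ must then be a
multiple of four, a contradiction.
\end{proof}

\subsection{The quaternionic case}\label{S:quat}

The proof of \cite[Theorem 1.2(b)]{Mc04} starts, in \S6.1 of that paper, from
an AB-group with $X=\Ha$ and $n=1$ whose holonomy has order five and acts
trivially on $Z$. The higher dimensional examples are central products with
this group. A generator of such a holonomy group would act on $V=\Ha$ as left
multiplication by a unit quaternion of order five. Its real trace would be
$4\cos(2\pi/5)$ or $4\cos(4\pi/5)$. Both numbers are irrational, so it could
not preserve $V_\Q$. Hence there is no such AB-group. The classification
theorem of \cite{Mc04} is not affected.

\section{Final comment}

We did not use subgroup separability, but its rank one form follows quickly
from \S3.

\begin{thm}[{\cite[Theorem 1.3]{Mc04}}]
Let $Y$ be a real, complex, quaternionic or octonionic hyperbolic space, $\La$
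an arithmetic lattice in $\Isom(Y)$, and $v\in\partial Y$. Every subgroup
$S<\La$ that fixes $v$ is an intersection of finite index subgroups of $\La$.
\end{thm}

\begin{proof}
The claim is that $S$ is closed in the profinite topology. A finite union of
closed cosets is closed, so we may replace $\La$ by a finite index subgroup
and $S$ by its intersection with that subgroup. Thus we assume that
$\La<K(3)$. When $\La$ has cusps, we use the adjoint representation and (A2)
for this embedding.

A subset of $\La$ cut out by rational polynomial equations is closed, since an
integer divisible by every $q$ is zero. It therefore suffices to find a
subgroup $C$ cut out in this way, and an integer $q$, with
$C\cap K(q)\subset S\subset C$. For then $S$ is open, and hence closed, in
$C$.

If $v$ is a cusp, every element of $S$ has a unipotent power, so $S$ is
unipotent by Lemma~\ref{L:mink}. It is then a lattice in its real Zariski
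closure $N_S$, a connected unipotent group defined over $\Q$
\cite[Chapter II]{Rag}. Take $C=N_S\cap\La$ and apply
Proposition~\ref{P:cong}(a).

Otherwise $S$ is trivial, and we take $C=S$, or it is generated by a
loxodromic isometry. In the latter case let $C$ be the centralizer of $S$ in
$\La$. It is discrete, is torsion free and preserves an axis, so
$C=\langle c\rangle$ and $S=\langle c^m\rangle$ for some $m\ge1$. For a prime
$p$, the quotient $K(p)/K(p^j)$ is a $p$--group. So the order of $c$ modulo
$p^j$ is its order modulo $p$ times a power of $p$, and it tends to infinity
with $j$. Hence $m$ divides the order of $c$ modulo $q=m^j$ for large $j$.
This says that $C\cap K(q)\subset S$.
\end{proof}

\begin{rem}
The separability theorem for Borel subgroups of arbitrary algebraic groups
\cite[Theorem 3.1]{Mc04} is not reproved here. It involves the congruence
subgroup property for unit groups of number fields (see
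\cite[Chapter 4]{Seg}), which the classification of cusps turns out not to
need.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} R. Alperin and B. Farb, \emph{Separability of solvable subgroups
in linear groups}, arXiv:math/0407446.

\bibitem{Ber} N. Bergeron, \emph{Premier nombre de Betti et spectre du
laplacien de certaines vari\'et\'es hyperboliques}, Enseign. Math. 46 (2000).

\bibitem{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of
algebraic groups}, Ann. of Math. 75 (1962).

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{Cha} J. S. Chahal, \emph{Solution of the congruence subgroup problem
for solvable algebraic groups}, Nagoya Math. J. 79 (1980).

\bibitem{Dek} K. Dekimpe, \emph{Almost-Bieberbach groups: affine and
polynomial structures}, Lecture Notes in Math. 1639, Springer, 1996.

\bibitem{FZ} F. T. Farrell and S. Zdravkovska, \emph{Do almost flat manifolds
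bound?}, Michigan Math. J. 30 (1983).

\bibitem{LR00} D. D. Long and A. W. Reid, \emph{On the geometric boundaries of
hyperbolic 4--manifolds}, Geom. Topol. 4 (2000).

\bibitem{LR02} D. D. Long and A. W. Reid, \emph{All flat manifolds are cusps
of hyperbolic orbifolds}, Algebr. Geom. Topol. 2 (2002), 285--296.

\bibitem{MS} D. McCoy and C. Sell, \emph{Cusp types of arithmetic hyperbolic
manifolds}, arXiv:2410.10707.

\bibitem{Mc04} D. B. McReynolds, \emph{Peripheral separability and cusps of
arithmetic hyperbolic orbifolds}, Algebr. Geom. Topol. 4 (2004), 721--755.

\bibitem{Mc09} D. B. McReynolds, \emph{Controlling manifold covers of
orbifolds}, Math. Res. Lett. 16 (2009); arXiv:0901.4239.

\bibitem{Mor} D. W. Morris, \emph{Introduction to arithmetic groups},
Deductive Press, 2015.

\bibitem{Pan} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et
quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129
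(1989).

\bibitem{PS} J. Paupert and C. Sell, \emph{Nil 3--manifolds and cusps of
complex hyperbolic surfaces}, arXiv:2411.15345.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups},
Springer, 1972.

\bibitem{Seg} D. Segal, \emph{Polycyclic groups}, Cambridge University Press,
1983.

\end{thebibliography}

\end{document}
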